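\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\dvr}{\operatorname{div}}
\newcommand{\tder}{\partial_t}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\title{A short proof of the existence of strong solutions to an evolutionary
model for magnetoviscoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a two-dimensional model for magnetoviscoelastic materials, in which
the Navier--Stokes equations are coupled to a regularized equation for the
deformation gradient and to the Landau--Lifshitz--Gilbert equation.

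First, we give a short proof of the theorem of Kalousek, Kortum and
Schl\"omerkemper on the local existence of strong solutions. It consists of one
Galerkin scheme and one a priori estimate, which follows from a pointwise
inequality. It uses neither the energy law nor the convexity of the elastic
energy. Second, we obtain global weak solutions from the same estimate.
Finally, we shorten the proof of weak-strong uniqueness.
\end{abstract}

\section{Introduction}

In a magnetoviscoelastic material, the flow transports the deformation and the
magnetization, and both act back on the flow through the stress. The model
studied here was derived by an energetic variational approach in
\cite{BFLS,Forster}. Let $\Omega\subset\R^2$ be a bounded $C^\infty$-domain,
let $T,\kappa>0$ and put $Q_T=(0,T)\times\Omega$. The velocity $v:Q_T\to\R^2$,
the pressure $p$, the deformation gradient $F:Q_T\to\R^{2\times2}$ and the
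magnetization $M:Q_T\to\R^3$ satisfy
\begin{align}
\tder v+(v\cdot\nabla)v+\nabla p-\Delta v
 &=\dvr\big(W'(F)F^\top-\nabla M\odot\nabla M\big)+(\nabla H)^\top M,
 \label{NS}\\
\dvr v&=0,\\
\tder F+(v\cdot\nabla)F-\nabla vF&=\kappa\Delta F,\label{DG}\\
\tder M+(v\cdot\nabla)M
 &=\Delta M+|\nabla M|^2M-M\times H_\eff-M\times(M\times H_\res).\label{LLG}
\end{align}
Here $W$ is the elastic energy density, $H$ is the external magnetic field,
$H_\res=H-M_3e_3$ and $H_\eff=\Delta M+H_\res$.

Bene\v{s}ov\'a, Forster, Liu and Schl\"omerkemper \cite{BFLS} constructed weak
solutions for data of small energy. Kalousek, Kortum and Schl\"omerkemper
\cite{KKS} extended that result, constructed local strong solutions and proved
weak-strong uniqueness. They discretize the velocity, solve for $F$ and $M$ by
a second Galerkin approximation, and join the two levels by Schauder's fixed
point theorem, referring to \cite{BFLS} for much of this construction. Their
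strong bounds then require the energy inequality and separate estimates of
sixteen integrals. Later, Du, Shao and Simonett \cite{DSS} obtained strong
solutions in two and three dimensions from the theory of maximal
$L^p$-regularity. They treat $W(F)=\frac12|F|^2$, $H_\res=0$ and initial data
in a space embedded in $C^1(\overline\Omega)$, so their result does not contain
that of \cite{KKS}.

Our main purpose is a short proof of the strong existence theorem
\cite[Theorem~2.4]{KKS}. It rests on two observations. First, we may replace
$M$ in the coefficients by
\[
 m=\frac{2M}{1+|M|^2}.
\]
This vector is bounded, is parallel to $M$, and equals $M$ on the unit sphere.
The modified system still propagates the constraint $|M|=1$, but its estimates
do not depend on it. Hence all unknowns can be discretized at once. Second, let
$U=(1,v,F,M,\nabla M)$. Exactly one nonlinear term in the strong estimate is of
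top order, and it is pointwise orthogonal to the test function. All the others
are bounded by a multiple of
\[
 |U||\nabla U|+|U|^3+|H||U|+|\nabla H|.
\]
They can therefore be estimated together, and no cancellation between different
equations is needed. The resulting inequality also shows that a strong solution
persists while $U$ stays bounded in $L^4$ in space and time. We use this to
recover the global weak solutions of \cite{KKS}. The same grouping of terms
reduces the fifteen integrals of the uniqueness proof in \cite{KKS} to three.

Several ingredients come from earlier work. For the Landau--Lifshitz equation
alone, Carbou and Fabrie \cite{CF} apply a Galerkin scheme to the unconstrained
equation, use the orthogonality of the precession term, and recover $|M|=1$
afterwards. We follow their plan. Vinod and Tran \cite{VT} discretize all
unknowns at once in a related magnetohydrodynamic model, for data with one more
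derivative. Cut-offs of the magnetization are familiar from constructions of
weak solutions, see \cite{Wang}. The control of regularity by
$\|\nabla M\|_{L^4}$ goes back to Struwe \cite{Struwe}. On the torus, De Anna,
Kortum and Schl\"omerkemper \cite{DKS} obtain weak solutions as limits of strong
ones, whose existence they take from \cite{KKS}.

Section~\ref{sec:results} contains the definitions and the theorems. We prove
existence in Section~\ref{sec:ex} and weak-strong uniqueness in
Section~\ref{sec:uni}. The Appendix lists the textbook facts that we use. No
result of the papers discussed above is assumed.

\section{Statement of the main results}\label{sec:results}

With $n$ the outer unit normal, the boundary and initial conditions are
\begin{equation}\label{BC}
 v=0,\quad F=0,\quad(\nabla M)n=0\quad\text{on }(0,T)\times\partial\Omega,
 \qquad (v,F,M)(0)=(v_0,F_0,M_0).
\end{equation}
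We write $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$ for the norms of $L^q=L^q(\Omega)$
and $W^{k,q}=W^{k,q}(\Omega)$, and we omit target spaces. The closures of the
solenoidal fields of class $C_c^\infty(\Omega)$ in $L^2$ and $W^{1,2}$ are
$L^2_{\dvr}$ and $W^{1,2}_{0,\dvr}$. Further,
$W^{2,2}_n=\{f\in W^{2,2}:(\nabla f)n=0\text{ on }\partial\Omega\}$ and
$\nabla M\odot\nabla M=(\nabla M)^\top\nabla M$. Constants $c$ depend only on
$\Omega$, $\kappa$ and $W$. The notions of solution are those of \cite{KKS}.

\begin{definition}\label{Def:weak}
A \emph{weak solution} of \eqref{NS}--\eqref{BC} on $(0,T)$ is a triple
\begin{gather*}
 v\in L^\infty(0,T;L^2_{\dvr})\cap L^2(0,T;W^{1,2}_{0,\dvr}),\qquad
 F\in L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2}_0),\\
 M\in L^\infty(0,T;W^{1,2})\cap L^2(0,T;W^{2,2}_n)
\end{gather*}
such that the weak derivative $\tder M$ is given a.e.\ by \eqref{LLG},
\begin{equation}\label{IC}
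 (v,F,M)(t)\to(v_0,F_0,M_0)\quad\text{in }L^2\times L^2\times W^{1,2}
 \text{ as }t\to0^+,
\end{equation}
and
\begin{equation}\label{WF}
\begin{split}
 &\int_{Q_T}-v\cdot\tder\phi+\big((v\cdot\nabla)v-(\nabla H)^\top M\big)\cdot\phi\\
 &\qquad+\big(\nabla v+W'(F)F^\top-\nabla M\odot\nabla M\big)\cdot\nabla\phi
 =\int_\Omega v_0\cdot\phi(0),\\
 &\int_{Q_T}-F\cdot\tder\xi+\big((v\cdot\nabla)F-\nabla vF\big)\cdot\xi
 +\kappa\nabla F\cdot\nabla\xi=\int_\Omega F_0\cdot\xi(0).
\end{split}
\end{equation}
Here $\phi$ and $\xi$ are arbitrary products of a Lipschitz function of $t$
vanishing at $T$ with an element of $W^{1,2}_{0,\dvr}$ and $W^{1,2}_0$,
respectively.
\end{definition}

\begin{definition}\label{Def:strong}
A weak solution is \emph{strong} if
\begin{gather*}
 v,F\in L^\infty(0,T;W^{1,2})\cap L^2(0,T;W^{2,2}),\qquad
 \tder v,\tder F\in L^2(Q_T),\\
 M\in L^\infty(0,T;W^{2,2}_n)\cap L^2(0,T;W^{3,2}),\qquad
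 \tder M\in L^2(0,T;W^{1,2}),
\end{gather*}
and \eqref{NS}--\eqref{LLG} hold a.e.\ for some $p\in L^2(0,T;W^{1,2})$ with
$\int_\Omega p(t)=0$.
\end{definition}

Throughout the paper we assume
\begin{equation}\label{Ass}
 W\in C^2(\R^{2\times2}),\qquad \sup|W''|<\infty,\qquad
 H\in L^2(0,T;W^{1,2}),\qquad |M_0|=1\text{ a.e.}
\end{equation}
The theorems are numbered as in \cite{KKS}.

\begin{theorem}[Global weak solutions]\label{Thm:Weak}
There is a constant $\widetilde C>0$, depending only on $\Omega$, with the
following property. Let $W$ be convex with $W'(0)=0$, and let
$\tder H\in L^1(Q_T)$. If $v_0\in L^2_{\dvr}$, $F_0\in L^2$ and
$M_0\in W^{2,2}$ satisfy
\begin{equation}\label{Small}
\begin{split}
 \int_\Omega&\tfrac12|v_0|^2+\tfrac12|\nabla M_0|^2+\tfrac12(M_0\cdot e_3)^2
 +W(F_0)-W(0)\\
 &+2\|H\|_{L^\infty(0,T;L^1)}+\|\tder H\|_{L^1(Q_T)}<1/\widetilde C,
\end{split}
\end{equation}
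then \eqref{NS}--\eqref{BC} has a weak solution on $(0,T)$.
\end{theorem}

\begin{theorem}[Local strong solutions]\label{Thm:Main}
Let $v_0\in W^{1,2}_{0,\dvr}$, $F_0\in W^{1,2}_0$ and $M_0\in W^{2,2}_n$. Then
\eqref{NS}--\eqref{BC} has a strong solution on $(0,T^*)$ for some
$T^*\in(0,T]$.
\end{theorem}

\begin{theorem}[Weak-strong uniqueness]\label{Thm:Uni}
A strong and a weak solution of \eqref{NS}--\eqref{BC} with the same data
coincide on their common interval of existence.
\end{theorem}

The hypotheses of \cite{KKS} imply \eqref{Ass}. Thus Theorem~\ref{Thm:Main}
contains \cite[Theorem~2.4]{KKS}, where $W$ is also convex and coercive and $H$
is more regular in space and time.

The smallness condition in \cite{KKS} has $W(F_0)$ in place of $W(F_0)-W(0)$,
and $W$ is treated there as nonnegative: the elastic energy is written as
$\|W(F)\|_1$. For $W\ge0$ that condition implies \eqref{Small}. We make no claim
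for the unnormalized condition when $W(0)<0$. In that case it need not express
any smallness, as $W(F)=C(|F|^2-1)$ with $C$ large and $F_0=0$ shows.

\section{Proof of Theorems \ref{Thm:Weak} and \ref{Thm:Main}}\label{sec:ex}

We first write the system as one evolution equation for $u=(v,F,M)$. Let
\[
 Y=L^2\times L^2\times W^{1,2},\qquad
 X=L^2_{\dvr}\times L^2\times W^{1,2},\qquad
 V=W^{1,2}_{0,\dvr}\times W^{1,2}_0\times W^{2,2}_n.
\]
Denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the scalar product and norm of $Y$,
and by $P$ the orthogonal projection of $Y$ onto $X$. With $Z=M-\Delta M$, set
\[
 Au=P(-\Delta v,-\kappa\Delta F,Z),\qquad
 D(A)=V\cap(W^{2,2}\times W^{2,2}\times W^{3,2}).
\]
By (A1) in the Appendix, $A$ is positive and self-adjoint in $X$, its inverse is
compact, and $V=D(A^{1/2})$ with
$\|u\|_V^2:=\|A^{1/2}u\|^2=\|\nabla v\|_2^2+\kappa\|\nabla F\|_2^2+\|Z\|_2^2$.
We abbreviate
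\[
 U=(1,v,F,M,\nabla M),\qquad y=1+\|u\|_V^2,\qquad h=1+\|H\|_{1,2}^2\in L^1(0,T).
\]
The elliptic estimates in (A1) then read
\begin{equation}\label{Ell}
 \|U\|_{1,2}^2\le cy,\qquad\|\nabla U\|_{1,2}\le c\|Au\|.
\end{equation}
Let $m=2M/(1+|M|^2)$, so that $|m|\le1$ and $|\nabla m|\le2|\nabla M|$. Define
$N(u)=(N_1,N_2,N_3)$, which depends on $t$ through $H$, by
\begin{align*}
 N_1&=-(v\cdot\nabla)v+\dvr\big(W'(F)F^\top-\nabla M\odot\nabla M\big)
      +(\nabla H)^\top m,\\
 N_2&=-(v\cdot\nabla)F+\nabla vF,\\
 N_3&=M-(v\cdot\nabla)M+|\nabla M|^2m+m\times Z+g,
\end{align*}
where $g=-m\times(H-m_3e_3)-m\times\big(m\times(H-m_3e_3)\big)$. We shall solve
\begin{equation}\label{Abs}
 \tder u+Au=PN(u),\qquad u(0)=u_0:=(v_0,F_0,M_0).
\end{equation}
Since $m\times Z=-m\times\Delta M$, replacing $m$ by $M$ turns \eqref{Abs} into
\eqref{NS}--\eqref{BC} with the pressure projected out.

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
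We use Lemmas~\ref{Lem:Key} and \ref{Lem:Sphere}, which are proved directly
afterwards.

\emph{Step 1: Approximation.} Let $P_k$ be the orthogonal projection of $Y$ onto
the span of the first $k$ eigenfunctions of $A$. In this span consider the
ordinary differential equation
\[
 \tder u_k+Au_k=P_kN(u_k),\qquad u_k(0)=P_ku_0.
\]
Its right-hand side is measurable in $t$ and continuous in $u_k$. By
Lemma~\ref{Lem:Key}, it is dominated on bounded sets by a multiple of $h$. So
Carath\'eodory's theorem gives a solution, which continues as long as it is
bounded. Testing with $2Au_k$ and using Lemma~\ref{Lem:Key}, we find
\begin{equation}\label{Apriori}
 y_k'+\|Au_k\|^2\le c\big(h+\|U_k\|_4^4\big)y_k\le c_0hy_k^3,
\end{equation}
where the last step uses $\|U_k\|_4^2\le cy_k$. Hence $(y_k^{-2})'\ge-2c_0h$.
Moreover, $y_k(0)\le y_0:=1+\|u_0\|_V^2$. Choose $T^*\in(0,T]$ with
\begin{equation}\label{Time}
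 4c_0y_0^2\int_0^{T^*}h\le1.
\end{equation}
Then $u_k$ exists on $[0,T^*]$ and $y_k\le\sqrt2\,y_0$ there. By
\eqref{Apriori}, $u_k$ is bounded in $L^2(0,T^*;D(A))$. By Lemma~\ref{Lem:Key},
$N(u_k)$ is bounded in $L^2(0,T^*;Y)$, and therefore so is $\tder u_k$.

\emph{Step 2: Passage to the limit.} A subsequence converges to some $u$, weakly
in
\[
 L^2(0,T^*;D(A))\cap W^{1,2}(0,T^*;X)
\]
and, by (A2), strongly in $L^2(0,T^*;V)$. We may thus assume that
$(U_k,\nabla U_k)\to(U,\nabla U)$ a.e. At each point, $N(u)$ is a continuous
function of $U$, $\nabla U$, $H$ and $\nabla H$. Hence $N(u_k)\to N(u)$ a.e.,
and by boundedness also weakly in $L^2(0,T^*;Y)$. Testing with a fixed
eigenfunction and letting $k\to\infty$ gives \eqref{Abs}. By (A3),
$u\in C([0,T^*];V)$, which yields \eqref{IC}.

\emph{Step 3: Constraint and pressure.} Lemma~\ref{Lem:Sphere} gives $|M|=1$.
Thus $m=M$, and \eqref{DG} and \eqref{LLG} hold a.e. By \eqref{Abs}, the field
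$N_1+\Delta v-\tder v\in L^2(Q_{T^*})$ is orthogonal to $L^2_{\dvr}$ for a.e.\
$t$. So it equals $\nabla p$ with $\int_\Omega p(t)=0$, and
$p\in L^2(0,T^*;W^{1,2})$ by Poincar\'e's inequality. This is \eqref{NS}.
Integration by parts gives \eqref{WF}.
\end{proof}

\begin{lemma}\label{Lem:Key}
For a.e.\ $t$ and all $u\in D(A)$,
\[
 2(N(u),Au)\le\|Au\|^2+c\big(h+\|U\|_4^4\big)y,\qquad
 \|N(u)\|^2\le3\|Au\|^2+c\big(h+\|U\|_4^4\big)y.
\]
\end{lemma}

\begin{proof}
We remove the top-order term from $\nabla N_3$ and collect what is left:
\[
 R=\big(N_1,\ N_2,\ N_3,\ \partial_1N_3-m\times\partial_1Z,\
 \partial_2N_3-m\times\partial_2Z\big).
\]
In $(N(u),Au)$, the derivative $\partial_jN_3$ is paired with $\partial_jZ$.
Since $(m\times\partial_jZ)\cdot\partial_jZ=0$ and $|m|\le1$,
\begin{equation}\label{Orth}
 (N(u),Au)\le\|R\|_2\|Au\|,\qquad\|N(u)\|\le\|R\|_2+\|Au\|.
\end{equation}
The last two entries of $R$ are, for $j=1,2$,
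\[
 \partial_jM-\partial_j\big((v\cdot\nabla)M\big)
 +2(\nabla M\cdot\nabla\partial_jM)m+|\nabla M|^2\partial_jm
 +\partial_jm\times Z+\partial_jg.
\]
We have $|m|+|W''(F)|\le c$, $1+|\nabla m|+|W'(F)|\le c|U|$ and
$|Z|\le c(|U|+|\nabla U|)$. Also, $g$ is a polynomial in $m$ and $H$ which is
affine in $H$. Therefore
\[
 |R|\le c\big(|U||\nabla U|+|U|^3+|H||U|+|\nabla H|\big).
\]
H\"older's inequality, \eqref{Lad}, \eqref{Ell} and Young's inequality give
\begin{align*}
 \|R\|_2^2
 &\le c\big(\|U\|_4^2\|\nabla U\|_4^2+\|U\|_6^6+\|H\|_4^2\|U\|_4^2
   +\|\nabla H\|_2^2\big)\\
 &\le c\big(\|U\|_4^2\,y^{1/2}\|Au\|+\|U\|_4^4\,y+hy\big)
 \le\tfrac14\|Au\|^2+c\big(h+\|U\|_4^4\big)y.
\end{align*}
Both assertions now follow from \eqref{Orth}, the first by way of
$2\|R\|_2\|Au\|\le2\|R\|_2^2+\frac12\|Au\|^2$.
\end{proof}

Definition~\ref{Def:weak} does not require $|M|=1$. We therefore state the
second lemma so that it covers weak solutions as well.

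\begin{lemma}\label{Lem:Sphere}
Let $v$ and $M$ have the regularity of Definition~\ref{Def:weak}, with
$M(t)\to M_0$ in $W^{1,2}$ as $t\to0^+$. Suppose that $\tder M+Z=N_3$, where
$N_3$ is formed either with $m=2M/(1+|M|^2)$ or with $m=M$. Then $|M|=1$ a.e.
\end{lemma}

\begin{proof}
Put $w=|M|^2-1$. In both cases $m$ is parallel to $M$ and
$|m\cdot M-1|\le|w|$. Multiplying the equation by $2M$ removes the cross
products and leaves
\[
 \tder w+v\cdot\nabla w-\Delta w=2|\nabla M|^2(m\cdot M-1).
\]
We have $v,\nabla M\in L^4(Q_T)$ by \eqref{Lad}, and $M\in L^\infty(0,T;L^q)$
for all $q<\infty$. Hence $\tder M\in L^{3/2}(Q_T)$, and $\|w\|_2^2$ is
absolutely continuous and vanishes at $t=0$. As $w(t)\in W^{2,2}_n$ for a.e.\
$t$, testing with $w$ and using \eqref{Lad} gives
\[
 \frac12\ddt\|w\|_2^2+\|\nabla w\|_2^2\le2\|\nabla M\|_4^2\|w\|_4^2
 \le\|w\|_{1,2}^2+c\|\nabla M\|_4^4\|w\|_2^2.
\]
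Gronwall's lemma yields $w=0$.
\end{proof}

This completes the proof of Theorem~\ref{Thm:Main}. We turn to global
solutions. The energy estimates in Step~1 below are those of \cite{BFLS,KKS},
applied here to exact solutions.

\begin{proof}[Proof of Theorem \ref{Thm:Weak}]
In the first two steps we assume in addition that $u_0\in V$.

\emph{Step 1: Energy bounds.} Let $u$ be a strong solution on $(0,\tau)$,
$\tau\le T$. Since $|M|=1$, we have $M\cdot\Delta M=-|\nabla M|^2$. So the
right-hand side of \eqref{LLG} equals
$-M\times H_\eff-M\times(M\times H_\eff)$. The magnetic force in \eqref{NS} is
\[
 -\dvr(\nabla M\odot\nabla M)+(\nabla H)^\top M
 =-(\nabla M)^\top H_\eff
 +\nabla\big(M\cdot H-\tfrac12|\nabla M|^2-\tfrac12M_3^2\big).
\]
Test \eqref{NS}, \eqref{DG} and \eqref{LLG} with $v$, $W'(F)\in W^{1,2}_0$ and
$-H_\eff$, and add. The terms $\int_\Omega W'(F)F^\top\cdot\nabla v$ and
$\int_\Omega(v\cdot\nabla)M\cdot H_\eff$ cancel, and
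$W''(F)\nabla F\cdot\nabla F\ge0$. For
$E=\int_\Omega\frac12\big(|v|^2+|\nabla M|^2+M_3^2\big)+W(F)-W(0)$ we obtain
\begin{equation}\label{Energy}
 E(t)+\int_0^t\|\nabla v\|_2^2+\|M\times H_\eff\|_2^2
 \le E(0)+\int_{Q_t}\tder M\cdot H<1/\widetilde C.
\end{equation}
The last inequality follows from \eqref{Small} and $|M|=1$ after an integration
by parts in time, which is justified by mollifying $H$ in $t$. As $W\ge W(0)$,
it follows that $\|v\|_2^2+\|\nabla M\|_2^2\le2/\widetilde C$.

By \eqref{Lad} and (A1), there is $c_\Omega$ depending only on $\Omega$ such
that
\[
 \|\Delta M\|_2^2=\|M\times\Delta M\|_2^2+\|\nabla M\|_4^4
 \le\|M\times\Delta M\|_2^2+c_\Omega\|\nabla M\|_2^2\|\Delta M\|_2^2.
\]
We set $\widetilde C=4c_\Omega$ and absorb the last term. Since
$|M\times\Delta M|\le|M\times H_\eff|+|H|+1$, inequality \eqref{Energy} then
bounds $\Delta M$, and hence $\nabla^2M$, in $L^2(Q_\tau)$. Testing \eqref{DG}
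with $F$ gives
\[
 \frac12\ddt\|F\|_2^2+\kappa\|\nabla F\|_2^2\le\|\nabla v\|_2\|F\|_4^2
 \le\frac\kappa2\|\nabla F\|_2^2+c\|\nabla v\|_2^2\|F\|_2^2.
\]
By Gronwall's lemma and \eqref{Lad}, we conclude
\begin{equation}\label{Bound}
 \|U\|_{L^\infty(0,\tau;L^2)}+\|\nabla U\|_{L^2(Q_\tau)}+\|U\|_{L^4(Q_\tau)}
 \le K.
\end{equation}
Here $K$ does not depend on $\tau$, and it depends on $u_0$ only through an
upper bound for $\|F_0\|_2$.

\emph{Step 2: Continuation.} The strong solution $u$ solves \eqref{Abs}. By (A3)
and Lemma~\ref{Lem:Key}, it satisfies \eqref{Apriori} too. Thus
$y\le y_0\exp\big(c\int_0^Th+cK^4\big)$ on $[0,\tau]$. By \eqref{Time} and the
absolute continuity of $\int h$, Theorem~\ref{Thm:Main} with initial value
$u(\tau)$ extends $u$ up to $\min\{\tau+\delta,T\}$, where $\delta>0$ does not
depend on $\tau$. Finitely many extensions give a strong solution on $(0,T)$.

\emph{Step 3: General data.} We approximate $u_0$ in $X$ by $u_{0,k}\in V$ with
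$|M_{0,k}|=1$. Only the third component needs an argument. Take
$G\in C^\infty(\overline\Omega)$ close to $M_0$ in $W^{1,4}$. Let $d$ be the
distance to $\partial\Omega$, and let $\eta\in C_c^\infty(\R)$ satisfy
$\eta(s)=s$ near $0$. For small $\varepsilon$, the function
\[
 G_\varepsilon=G-\varepsilon\,\eta(d/\varepsilon)\,(\nabla G)\nabla d
\]
is smooth and has zero normal derivative. The correction is bounded in
$W^{1,\infty}$ and is supported in a set of measure $O(\varepsilon)$, so it
tends to zero in $W^{1,4}$. Because $W^{1,4}$ embeds in $C(\overline\Omega)$,
the maps $G_\varepsilon/|G_\varepsilon|\in W^{2,2}_n$ approximate $M_0$ as
required.

For large $k$ the data $u_{0,k}$ satisfy \eqref{Small}. Step~2 provides strong
solutions $u_k$ on $(0,T)$ which obey \eqref{Bound} uniformly, and
Lemma~\ref{Lem:Time} below bounds their time derivatives. By (A2), a subsequence
satisfies $U_k\to U$ in $L^2(Q_T)$ and a.e., and
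$\nabla U_k\rightharpoonup\nabla U$ in $L^2(Q_T)$. The limit obeys
\eqref{Bound}, the boundary conditions and $|M|=1$.

The terms $(v_k\cdot\nabla)v_k$, $(v_k\cdot\nabla)F_k$, $\nabla v_kF_k$ and
$M_k\times\Delta M_k$ are products of a strongly and a weakly convergent
factor. They are bounded in $L^{4/3}(Q_T)$, so they converge weakly there to the
corresponding terms for $u$. All other nonlinear terms in \eqref{WF} and
\eqref{LLG} converge a.e.\ and are bounded in $L^2(Q_T)$. Since the test
functions lie in $L^4(Q_T)$, the limit satisfies \eqref{WF} and \eqref{LLG}.

Finally, $u\in C([0,T];X)$ by Lemma~\ref{Lem:Time}. We get $v(0)=v_0$ and
$F(0)=F_0$ from \eqref{WF}, and $M(0)=M_0$ from $M_k\rightharpoonup M$ in
$W^{1,2}(0,T;L^2)$. This proves \eqref{IC}.
\end{proof}

\section{Proof of Theorem \ref{Thm:Uni}}\label{sec:uni}

As in \cite{KKS}, we compare two solutions in the norm of $X$. The next lemma
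justifies the computation. The choice of space for $\tder F$ is taken from
\cite[Lemma~4.1]{KKS}.

\begin{lemma}\label{Lem:Time}
Let $u$ satisfy Definition~\ref{Def:weak}, except possibly for \eqref{IC}, and
let $|M|=1$. Then
\[
 \tder v\in L^2\big(0,T;(W^{1,2}_{0,\dvr})^*\big),\quad
 \tder F\in L^2(0,T;W^{-1,2})+L^{4/3}(Q_T),\quad
 \tder M\in L^2(Q_T),
\]
with bounds that depend on $u$ only through $\|U\|_{L^4(Q_T)}$ and
$\|\nabla U\|_{L^2(Q_T)}$. If $u$ is such a triple or a difference of two, then
$u\in C([0,T];X)$, the function $\|u\|^2$ is absolutely continuous, and
\[
 \frac12\ddt\|u\|^2=\langle\tder v,v\rangle+\langle\tder F,F\rangle
 +\int_\Omega\tder M\cdot Z.
\]
\end{lemma}

\begin{proof}
By \eqref{Lad}, $U\in L^4(Q_T)$. The quantities $\nabla v$, $v\otimes v$,
$W'(F)F^\top$, $\nabla M\odot\nabla M$, $(\nabla H)^\top M$ and $\tder M$ are
bounded by $c(|U|^2+|\nabla U|+|H|+|\nabla H|)\in L^2(Q_T)$. Moreover,
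$|N_2|\le c|U||\nabla U|\in L^{4/3}(Q_T)$. With \eqref{WF}, this gives the first
assertion. The second follows from (A3). For $M$ we use the triple
$W^{2,2}_n\subset W^{1,2}\subset L^2$, whose duality pairing is
$\langle f,M\rangle=\int_\Omega f\cdot(M-\Delta M)$.
\end{proof}

Let $u^1$ be a strong and $u^2$ a weak solution on $(0,T)$ with the same data.
By Lemma~\ref{Lem:Sphere}, $|M^1|=|M^2|=1$. A bar denotes a difference, for
instance $\bar u=u^1-u^2$ and $\bar N=N(u^1)-N(u^2)$. Put
\[
 a=|U^1|+|U^2|\in L^4(Q_T),\qquad b=\|Au^1\|+\|H\|_{1,2}\in L^2(0,T).
\]
Lemma~\ref{Lem:Time} gives
\[
 \frac12\ddt\|\bar u\|^2+\|\bar u\|_V^2
 =\int_\Omega\bar N_1\cdot\bar v+\int_\Omega\bar N_2\cdot\bar F
 +\int_\Omega\bar N_3\cdot\bar Z=:I_1+I_2+I_3.
\]
In $N_1$ and $N_2$, the convective terms and the stress term are divergences of
expressions whose differences are bounded by $ca|\bar U|$. We integrate these by
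parts and write $\nabla v^1F^1-\nabla v^2F^2=\nabla\bar vF^2+\nabla v^1\bar F$.
This yields
\[
 I_1+I_2\le c\int_\Omega a|\bar U||\nabla\bar U|
 +\big(|\nabla v^1|+|\nabla H|\big)|\bar U|^2.
\]
In $\bar N_3$ we use
\begin{align*}
 M^1\times Z^1-M^2\times Z^2&=\bar M\times Z^1+M^2\times\bar Z,\\
 |\nabla M^1|^2M^1-|\nabla M^2|^2M^2
 &=|\nabla M^1|^2\bar M+\big(\nabla(M^1+M^2)\cdot\nabla\bar M\big)M^2,
\end{align*}
and $|\bar g|\le c(1+|H|)|\bar M|$. The term $M^2\times\bar Z$ is orthogonal to
$\bar Z$, and $1+|\nabla M^1|^2=M^1\cdot Z^1\le|Z^1|$. Hence
\[
 I_3\le c\int_\Omega\Big(a|\bar U|+\big(|Z^1|+|H|\big)|\bar M|\Big)|\bar Z|.
\]
By \eqref{Lad} and (A1),
\begin{gather*}
 \|\bar U\|_4^2\le c\|\bar u\|\|\bar u\|_V,\qquad
 \|\bar M\|_4\le c\|\bar u\|,\qquad
 \|\nabla\bar U\|_2+\|\bar Z\|_2\le c\|\bar u\|_V,\\
 \|\nabla v^1\|_2+\|\nabla H\|_2+\|Z^1\|_4+\|H\|_4\le cb.
\end{gather*}
The inequalities of H\"older and Young now give
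\[
 I_1+I_2+I_3\le c\|a\|_4\|\bar u\|^{1/2}\|\bar u\|_V^{3/2}
 +cb\|\bar u\|\|\bar u\|_V
 \le\|\bar u\|_V^2+c\big(\|a\|_4^4+b^2\big)\|\bar u\|^2.
\]
Since $\bar u(0)=0$, Gronwall's lemma shows that $\bar u=0$. \hfill$\Box$

\appendix
\section{Useful inequalities and standard facts}

The only interpolation inequalities we need are the following two, of which the
first is Ladyzhenskaya's.

\begin{lemma}
For scalar or vector-valued $f\in W^{1,2}$,
\begin{equation}\label{Lad}
 \|f\|_4^2\le c\|f\|_2\|f\|_{1,2},\qquad\|f\|_6^3\le c\|f\|_4^2\|f\|_{1,2},
\end{equation}
where $c$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
The planar embedding $W^{1,1}\subset L^2$ gives
$\||f|^l\|_2\le c\||f|^l\|_{1,1}\le c\||f|^{l-1}\|_2\|f\|_{1,2}$. Take $l=2$ and
$l=3$.
\end{proof}

\noindent\textbf{(A1) Linear elliptic theory}
\cite[Chapter~I]{Temam}, \cite[Chapter~5]{Taylor}.
The orthogonal complement of $L^2_{\dvr}$ in $L^2$ is $\nabla W^{1,2}$. Let $S$
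be the Stokes operator in $L^2_{\dvr}$, the Dirichlet operator $-\Delta$ in
$L^2$, or the Neumann operator $B=1-\Delta$ in $L^2$. Then $S$ is positive and
self-adjoint on $W^{1,2}_{0,\dvr}\cap W^{2,2}$, $W^{1,2}_0\cap W^{2,2}$ or
$W^{2,2}_n$, respectively. It has a compact inverse and eigenfunctions in
$C^\infty(\overline\Omega)$, and $\|f\|_{2,2}\le c\|Sf\|_2$. The domain of
$S^{1/2}$ is $W^{1,2}_{0,\dvr}$, $W^{1,2}_0$ or $W^{1,2}$, respectively. For
$f\in W^{2,2}_n$ one has $\|\nabla f\|_{1,2}\le c\|\Delta f\|_2$, and also
$\|f\|_{3,2}\le c\|Bf\|_{1,2}$ if $Bf\in W^{1,2}$. These constants depend only
on $\Omega$. The unitary map $B^{1/2}:W^{1,2}\to L^2$ transforms the third
component of $A$ into $B$, which gives the properties of $A$ stated in
Section~\ref{sec:ex}.

\medskip
\noindent\textbf{(A2) The Aubin--Lions lemma} \cite[Corollary~4]{Simon}.
Let $B_0\subset B_1\subset B_2$ be continuous embeddings of Banach spaces, the
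first one compact. If $f_k$ is bounded in $L^2(0,T;B_0)$ and $\tder f_k$ is
bounded in $L^1(0,T;B_2)$, then a subsequence converges in $L^2(0,T;B_1)$.

\medskip
\noindent\textbf{(A3) The Lions--Magenes lemma}
\cite[Chapter~III, Lemma~1.2]{Temam}.
Let $\mathcal V\subset\mathcal H\subset\mathcal V^*$ be a Gelfand triple of
Hilbert spaces and $\mathcal Z=L^2(0,T;\mathcal V)$. If $f\in\mathcal Z$ and
$\tder f\in\mathcal Z^*$, then $f\in C([0,T];\mathcal H)$, and
$\|f\|_{\mathcal H}^2$ is absolutely continuous with derivative
$2\langle\tder f,f\rangle$. For strong solutions we apply this to
$D(A)\subset V\subset X$.

The same statement holds for $\mathcal H=L^2$,
$\mathcal Z=L^2(0,T;W^{1,2}_0)\cap L^4(Q_T)$ and
$\mathcal Z^*=L^2(0,T;W^{-1,2})+L^{4/3}(Q_T)$. Indeed, reflection at $0$ and $T$
and mollification in time give $f_k\to f$ in $\mathcal Z$ with
$\tder f_k\to\tder f$ in $\mathcal Z^*$. The differences $e=f_k-f_l$ satisfy
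\[
 \sup_t\|e(t)\|_2^2\le T^{-1}\|e\|_{L^2(Q_T)}^2
 +2\|\tder e\|_{\mathcal Z^*}\|e\|_{\mathcal Z}.
\]
Hence $f_k\to f$ in $C([0,T];L^2)$, and the integrated chain rule for $f_k$
passes to the limit.

\end{document}
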